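\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the $C_2$-equivariant Gabber presentation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Gabber's presentation lemma \cite[Lemma 3.1]{Gab94} describes a smooth variety over an infinite field along a nowhere dense closed subscheme: locally it looks like a relative affine line, in which the subscheme is finite over the base.
This is the geometric input for Gersten resolutions \cite{CTHK97} and for much of Morel's work \cite{Mor12}.
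Hogadi and Kulkarni extended the lemma to finite fields \cite{HK20}, and there are Nisnevich-local versions over general bases \cite{SS18,DHKY21,BK25}.
Bachmann proved a Nisnevich-local version for schemes with an action of $C_2$, over infinite fields of characteristic $\ne 2$ \cite[Theorem 2.1]{Bac23}.
Belfiori has recently adapted Bachmann's strategy to cyclic groups of prime power order, over infinite perfect fields with enough roots of unity \cite{Bel26}.

We give a short proof of Bachmann's theorem.
The original argument makes separate constructions for fixed and non-fixed points.
Each uses general linear projections, passes to a henselization and spreads out again, and two subcases are referred to Gabber's lemma.
We need none of these steps.
A change of variables puts the subscheme inside the preimage $Y$ of a monic hypersurface $H$ under an étale map.
We then take as our base the scheme of \emph{all} open pieces of $Y$ that embed as closed subschemes of $H$.
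This scheme is a Weil restriction.
Its construction involves no choices, so it is equivariant.

The proof also works over finite fields.
In Section \ref{sec:app} we observe that it gives Belfiori's theorem as well, for fields that need be neither infinite nor perfect.

\subsection*{Notation}
Groups act by automorphisms over the base field $k$.
We write $C_2=\{1,\sigma\}$, and call a function $f$ \emph{even} if $\sigma^*f=f$ and \emph{odd} if $\sigma^*f=-f$.
Subscripts denote base change, and $\A^1_W=W\times\A^1$ has the diagonal action.

Let a finite group $G$ act on $X$.
The orbit $Gz$ of a point is the $G$-scheme $\coprod\Spec k(z')$, with $z'$ running through the distinct translates of $z$.
An \emph{equivariant étale neighborhood of $Gz$} is an equivariant étale map $X'\to X$ with an equivariant lift of $Gz\to X$.
Such neighborhoods can be composed.

A map $\varphi\colon X'\to\A^1_W$ is an \emph{étale neighborhood of a closed subscheme} $Z'\subset X'$ if it is étale, $\varphi|_{Z'}$ is a closed immersion, and $\varphi^{-1}(\varphi(Z'))=Z'$ as schemes.
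This property is stable under base change in $W$ and passes to closed subschemes of $Z'$.

\subsection*{Acknowledgements}
Several ingredients are borrowed.
The change of variables is Nagata's, from the proof of Noether normalization \cite[\S14]{Nag62}; a variant appears in \cite{HK20}.
Weil restriction is treated in \cite[\S7.6]{BLR90}, and Rydh uses related parameter spaces of sections to build étale neighborhoods \cite[\S5]{Ryd11}.
Deleting the unwanted part of a preimage is the usual last step in a presentation lemma.
The device that produces the section, namely base change to the zero locus of the last coordinate, is taken from \cite{Bac23}.

\section{Presentation lemma}
The statement below is \cite[Theorem 2.1]{Bac23}, without the hypothesis that $k$ is infinite.

\begin{theorem}\label{thm:main}
Let $C_2$ act on a smooth scheme $X$ over a field $k$ of characteristic $\ne2$, and let $z$ be an arbitrary point of an invariant closed subscheme $Z\subset X$ of positive codimension.
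One can find
\begin{itemize}
\item an equivariant étale neighborhood $X'\to X$ of $C_2z$,
\item a smooth $k$-scheme $W$ with an action of $C_2$, and
\item an equivariant map $X'\to\A^1_W$, for the trivial or the sign action on $\A^1$, which is an étale neighborhood of $Z_{X'}$,
\end{itemize}
such that
\begin{enumerate}
\item $Z_{X'}$ is finite over $W$, and
\item in the case of the sign action, $X'\to W$ has an equivariant section.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:facts}
Besides the infinitesimal lifting property, we use three standard facts about étale maps \cite[17.11.2, 17.9.1, 17.6.3]{EGAIV}.
\begin{enumerate}
\item[(i)] If $X$ is smooth over $k$ and $df_1,\dots,df_d$ is a basis of $\Omega_{X/k}\otimes k(z)$, then $(f_1,\dots,f_d)\colon X\to\A^d$ is étale at $z$.
\item[(ii)] An étale monomorphism is an open immersion.
\item[(iii)] An étale homomorphism of Artinian local rings with trivial residue field extension is an isomorphism.
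\end{enumerate}
\end{remark}

The first lemma chooses coordinates.

\begin{lemma}\label{lem:coordinates}
In the situation of Theorem \ref{thm:main}, we can replace $X$ by an affine equivariant étale neighborhood of $C_2z$ so that there are
\begin{itemize}
\item an affine space $V$ with a linear action of $C_2$,
\item an equivariant étale map $\varphi=(\pi,t)\colon X\to\A^1_V$, where either $t$ is even, or $t$ is odd and $t(z)=0$, and
\item an invariant closed subscheme $H\subset\A^1_V$, finite and free over $V$, with $Z\subset\varphi^{-1}(H)$ as schemes.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Step 1: étale coordinates.}
We can always make $X$ affine.
Indeed, let $U$ be an affine open containing $z$.
If $\sigma z\ne z$, use $U\amalg\sigma U$.
If $\sigma z=z$, choose an affine open $U'$ with $z\in U'\subset U\cap\sigma U$ and use $U'\cap\sigma U'$, which is affine because $U$ is separated.

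Every function on $X$ is the sum of an even and an odd one.
So there are functions $x_1,\dots,x_n,t$, each even or odd, whose differentials form a basis of $\Omega_{X/k}\otimes k(z)$.
(This space is non-zero because $Z$ has positive codimension.)
Order them so that $t$ is odd unless all of them are even.
The map $(x,t)\colon X\to\A^{n+1}$ is equivariant for a linear action on the target, and it is étale at $z$ by (i).
Passing to its étale locus, which is invariant, and making $X$ affine again, we may assume that it is étale everywhere.

\textbf{Step 2: Nagata's substitution.}
Now $\dim Z\le n$, so there is a polynomial $P$ over $k$, of some degree $N\ge1$, with $P(x,t)=0$ in $\cO(Z)$.
Put $e_0=1$ and choose integers $e_i>Ne_{i-1}$ for $1\le i\le n$, with $e_i$ even or odd according as $x_i$ is.
Then
\[ y_i=x_i-t^{e_i} \]
has the same parity as $x_i$.
Thus $\pi=(y_1,\dots,y_n)$ is an equivariant map to $V=\A^n$ with a linear action.
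The map $(\pi,t)$ is étale, since it differs from $(x,t)$ by an automorphism of $\A^{n+1}$.

Substituting $x_i=y_i+t^{e_i}$ turns a monomial $t^{a_0}x_1^{a_1}\cdots x_n^{a_n}$ into a monic polynomial in $t$ of degree $\sum a_ie_i$.
Distinct monomials of $P$ give distinct degrees: the last exponent $a_j$ in which they differ changes the sum by at least $e_j$, and the earlier ones, if any, change it by at most $Ne_{j-1}$.
Hence $P$ becomes a non-zero scalar multiple of a monic polynomial in $t$.
So $t|_Z$ is integral over $\cO(V)$.

\textbf{Step 3: the hypersurface.}
If $t$ is odd and $t(z)\ne0$, replace $X$ by the invariant affine open $\{t\ne0\}$ and $t$ by the even function $t^2$, leaving $\pi$ unchanged.
Squaring is étale on $\A^1\setminus0$, so $\varphi=(\pi,t)$ is still étale, and $t|_Z$ is still integral over $\cO(V)$.

Finally, let $F\in\cO(V)[T]=\cO(\A^1_V)$ be a monic polynomial with $F(t)|_Z=0$.
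The product $F\cdot\sigma^*F$ is invariant and has leading coefficient $\pm1$.
Its zero scheme is the required $H$.
\end{proof}

The second lemma turns such coordinates into a presentation.
The particular group plays no role in it.

\begin{lemma}\label{lem:sheets}
Let a finite group $G$ act on affine $k$-schemes $X$ and $V$, and linearly on $\A^1$.
Let $\varphi\colon X\to\A^1_V$ be equivariant and étale, let $H\subset\A^1_V$ be an invariant closed subscheme which is finite and free over $V$, and put $Y=\varphi^{-1}(H)$.
There are an equivariant étale map $W\to V$ and an invariant open $X'\subset X\times_VW$ such that
\begin{enumerate}
\item[(a)] $X'\to\A^1_W$ is an étale neighborhood of $Y_{X'}$, and $Y_{X'}$ is finite over $W$;
\item[(b)] for every $z\in Y$, the map $Gz\to X$ lifts equivariantly to $X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Construction of $W$.}
For a $V$-scheme $S$, call an open subscheme $E\subset Y_S$ a \emph{sheet} if $E\to H_S$ is a closed immersion.
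Since $Y\to H$ is étale, (ii) shows that a sheet is the same as a clopen subscheme $C\subset H_S$ together with an $H$-morphism $C\to Y$.
Sending the complement of $C$ to a second copy of $H$, we obtain a natural bijection
\[ \{\text{sheets over }S\}\;\cong\;\operatorname{Hom}_H(H_S,\,Y\amalg H). \]
The right hand side is the Weil restriction of $Y\amalg H$ along $H\to V$, and it is represented by an affine étale $V$-scheme $W$.
To see this, present $Y\amalg H$ over $\cO(H)$ by finitely many variables and equations.
Expanding both in a basis of $\cO(H)$ over $\cO(V)$ gives a finite presentation of $W$.
The infinitesimal lifting property for $W\to V$ follows from that for $Y\amalg H\to H$, because a nilpotent thickening of $S$ induces one of $H_S$.

An element $g\in G$ carries a sheet $E\subset Y\times_kS$ over $v\colon S\to V$ to the sheet $(g\times1)E$ over $g\circ v$.
This defines an action on $W$ for which $W\to V$ is equivariant and the universal sheet $D\subset Y_W$ is invariant.

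\textbf{Proof of (a).}
The set $Y_W\setminus D$ is closed in $X_W$ and invariant.
Let
\[ X'=X_W\setminus(Y_W\setminus D). \]
Then $Y_{X'}=D$.
By the definition of a sheet, $D\to H_W$ is a closed immersion, so $D$ is finite over $W$.
Moreover $D$ is the preimage of $H_W$ under the étale map $X'\to\A^1_W$, and hence it is also the preimage of its own image.

\textbf{Proof of (b).}
Let $y\colon\Spec K\to Y$ be a point with values in a field, and use it to regard $\Spec K$ as a $V$-scheme.
Then $Y_K\to H_K$ is an étale map of finite $K$-schemes, and $y$ gives a $K$-rational point of $Y_K$.
Let $E_y\subset Y_K$ be the connected component of this point.
By (iii), $E_y$ maps isomorphically onto a connected component of $H_K$.
So $E_y$ is a sheet containing $y$, and
\[ \lambda(y)=(y,E_y)\in D(K)\subset X'(K) \]
is a lift of $y$.

Isomorphisms preserve connected components.
Therefore $\lambda(g\circ y)=g\circ\lambda(y)$ for $g\in G$, and $\lambda(y\circ\alpha)=\lambda(y)\circ\alpha$ for every isomorphism $\alpha$ of spectra of fields.
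Apply $\lambda$ to each point of $\iota\colon Gz\to Y$.
The resulting lift $\lambda(\iota)\colon Gz\to X'$ is equivariant, because
\[ g\circ\lambda(\iota)=\lambda(g\circ\iota)=\lambda(\iota\circ g)=\lambda(\iota)\circ g. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:coordinates} and then Lemma \ref{lem:sheets}.
The scheme $W$ is étale over an affine space, hence smooth.
By (b), $X'\to X$ is an equivariant étale neighborhood of $C_2z$.
Since $Z_{X'}$ is a closed subscheme of $Y_{X'}$, (a) shows that it is finite over $W$ and that $X'\to\A^1_W$ is an étale neighborhood of it.
If $t$ is even, we are done.

Otherwise $t$ is odd and $t(z)=0$, and we need a section.
Let $W_1\subset X'$ be the zero scheme of $t$.
It is invariant, and it is étale over $W$ because it is the preimage of the zero section of $\A^1_W$.
Replace $(X',W)$ by $(X'\times_WW_1,W_1)$.
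The assertions about $Z_{X'}$ are stable under this base change, and the diagonal $W_1\to X'\times_WW_1$ is an equivariant section.
The lift $C_2z\to X'$ factors through $W_1$ because $t(z)=0$.
Composing it with the diagonal makes $X'\times_WW_1\to X$ an equivariant étale neighborhood of $C_2z$.
\end{proof}

\begin{remark}
As in \cite{Bac23,Bel26}, a neighborhood of $C_2z$ may contain further points above $C_2z$.
These can be removed if desired.
Let $w\in W$ be the image of the lift of $z$.
The fiber of $Z_{X'}$ over $w$ is a single point, since its base change to $k(z)$ lies in $E_z$.
So the finitely many further points map to points of $W$ other than $w$ and $\sigma w$.
These images have the same transcendence degree over $k$ as $w$, so their closures miss $w$ and $\sigma w$.
Delete those closures from $W$.
\end{remark}

\section{Applications}\label{sec:app}
For the consequences of Theorem \ref{thm:main} in equivariant motivic homotopy theory over infinite fields, see \cite[\S3]{Bac23}.
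Here we apply the method to other groups.
The following was proved for infinite perfect fields in \cite[Theorem 1.4]{Bel26}.

\begin{proposition}\label{prop:cyclic}
Let $G$ be cyclic of order $q=p^r$, with $p$ prime and $r\ge0$, and let $k$ be any field such that $k^\times$ has an element of order $q$.
Then Theorem \ref{thm:main} holds over $k$ with $G$ in place of $C_2$.
Here $G$ acts on $\A^1$ through a character, and $X'\to W$ has an equivariant section whenever this character is non-trivial.
\end{proposition}
\begin{proof}
Only Lemma \ref{lem:coordinates} has to be adapted.
Note that $q$ is invertible in $k$ and that every function is a sum of eigenfunctions.

In Step 1, let $\Gamma\subset G$ be the set-theoretic stabilizer of $z$.
Choose an affine open $U'$ with $z\in U'\subset\bigcap_{g\in\Gamma}gU$, and use the affine neighborhood $G\times^\Gamma\bigcap_{g\in\Gamma}gU'$.
Take the coordinates to be eigenfunctions.
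The subgroups of the character group of $G$ form a chain, so we can order the coordinates in such a way that the character of each $x_i$ is a power of the character of $t$.

In Step 2, choose $e_i>Ne_{i-1}$ in a residue class modulo $q$ for which $t^{e_i}$ and $x_i$ have the same character.

In Step 3, if $t(z)\ne0$, invert $t$ and replace it by the invariant function $t^q$.
Define $H$ by $\prod_{g\in G}g^*F$, whose leading coefficient is a root of unity.

Now $t$ is invariant or vanishes at $z$, and the rest of the proof is unchanged.
\end{proof}

\begin{remark}
For $q=1$ this is the Nisnevich-local form of the ordinary presentation lemma, over every field.
We do not recover the stronger Zariski-local statements of \cite{Gab94,HK20}.
The assumption that $q$ is a prime power enters only through the chain of subgroups.
It cannot be dropped: given enough roots of unity, the conclusion fails for every other finite abelian group \cite[Theorem 1.5]{Bel26}.
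\end{remark}

\end{document}
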